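\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Vanishing viscosity for liquid crystals]{Vanishing viscosity limit for laminar flows of nematic liquid crystals via the full Ericksen-Leslie model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flows of a nematic liquid crystal that depend on one space variable, using the full Ericksen-Leslie model with director inertia. The director ranges over the whole sphere and the Leslie coefficients are arbitrary. The splay and twist constants are equal, unless the director is planar. We add a small viscosity to the director equation and prove that, for all data of finite energy, a subsequence of the viscous solutions converges for all time, through cusp singularities, to a weak solution. To our knowledge the vanishing viscosity limit was open even for the scalar variational wave equation. For planar flows we also show that the limit obeys a one-sided gradient estimate, and that it loses a positive amount of energy whenever the data are steep enough. Viscosity therefore selects a continuation that is not conservative. The main tool is a variance between neighboring characteristics, which viscous dissipation can only decrease.
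\end{abstract}
\maketitle

\section{Introduction}

We consider the following system for a velocity $u(x,t)\in\R^2$ and a director $n(x,t)\in\Sp$, with $x\in\R$ and $t\ge0$:
\begin{equation}\label{sys}
\begin{split}
&u_t=J_x,\qquad J:=G(n)u_x+B(n)n_t,\\
&D_tn_t+\Gamma(n)n_t+F(n)J=D_x\big(c^2(n)n_x\big)-c(n)|n_x|^2\nabla c(n).
\end{split}
\end{equation}
Here $\Pi_n=I-n\otimes n$, $D_t=\Pi_n\p_t$, $D_x=\Pi_n\p_x$, $F=\Pi_nB^TG^{-1}$, and $\nabla c$ is the gradient on the sphere. The coefficients are smooth on $\Sp$ and satisfy
\begin{equation}\label{coef}
c>0,\qquad G=G^T>0,\qquad \Gamma=\Gamma^T=\Pi_n\Gamma\Pi_n\ge0 .
\end{equation}
The initial data $(u,n,n_t)|_{t=0}=(u_0,n_0,w_0)$ are only required to have finite energy:
\begin{equation}\label{data}
u_0,\ w_0,\ z_0:=n_0'\in L^2(\R),\qquad |n_0|=1,\qquad n_0\cdot w_0=0 .
\end{equation}

System \eqref{sys} is the full Ericksen-Leslie model for laminar flows. It contains the Poiseuille flow studied by Chen, Huang and Liu \cite{CHL}, where the director stays in a plane. Smooth solutions form cusps in finite time, and a rule is needed to continue them. The classical rule for hyperbolic problems is to add viscosity and let it tend to zero. We thus replace the second equation of \eqref{sys} by
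\begin{equation}\label{visc}
D_tn_t+\Gamma n_t+FJ=D_x(c^2n_x)-c|n_x|^2\nabla c+\e D_xD_xn_t ,
\end{equation}
which adds $\e|D_xn_t|^2$ to the rate of dissipation. The purpose of this paper is to justify the limit $\e\to0$ and to describe the solutions that it selects.

\subsection{The Ericksen-Leslie model}
The model couples the equations
\begin{equation}\label{EL}
\begin{split}
&\rho\dot{\bf u}+\nabla P=\nabla\cdot\sigma-\nabla\cdot\Big((\nabla n)^T\frac{\p W}{\p\nabla n}\Big),\qquad\nabla\cdot{\bf u}=0,\\
&\nu\ddot n=\lambda n-\frac{\p W}{\p n}+\nabla\cdot\frac{\p W}{\p\nabla n}-{\bf g},\qquad |n|=1 ;
\end{split}
\end{equation}
see \cite{Les}. A dot is the material derivative. Up to a null Lagrangian, the Oseen-Frank energy is given by
\[
2W=K_1(\operatorname{div}n)^2+K_2(n\cdot\operatorname{curl}n)^2+K_3|n\times\operatorname{curl}n|^2 .
\]
Let $\mathsf D$ and $\omega$ be the symmetric and skew parts of $\nabla{\bf u}$, and let ${\bf N}=\dot n-\omega n$. Then ${\bf g}=\gamma_1{\bf N}+\gamma_2\mathsf Dn$ and
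\[
\sigma=\alpha_1(n\cdot\mathsf Dn)n\otimes n+\alpha_2{\bf N}\otimes n+\alpha_3n\otimes{\bf N}+\alpha_4\mathsf D+\alpha_5\mathsf Dn\otimes n+\alpha_6n\otimes\mathsf Dn .
\]
We impose the usual relations $\gamma_1=\alpha_3-\alpha_2$ and $\gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3$, and Leslie's inequalities
\begin{equation}\label{leslie}
\alpha_4,\ \gamma_1>0,\quad 2\alpha_1+3\alpha_4+2\alpha_5+2\alpha_6>0,\quad\gamma_1(2\alpha_4+\alpha_5+\alpha_6)>\gamma_2^2 .
\end{equation}
We take $\rho=\nu=1$, since other positive values only rescale the coefficients in \eqref{sys}. Appendix A shows that fields ${\bf u}=(0,u(x,t))$, $n=n(x,t)$ reduce \eqref{EL} to \eqref{sys}--\eqref{coef} in two cases: when $K_1=K_2$, and, for arbitrary Frank constants, when the flow is planar.

\subsection{Results relevant to the present work}

\subsubsection{On the variational wave equation}
For a planar director, and without fluid or damping, \eqref{sys} becomes
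\begin{equation}\label{vw}
\theta_{tt}=c(\theta)\big(c(\theta)\theta_x\big)_x .
\end{equation}
Glassey, Hunter and Zheng \cite{GHZ} showed that its smooth solutions break down. Energy conservative solutions were constructed in \cite{BZ,HR} and proved to be unique in \cite{BCZ}. Their generic singularities are described in \cite{BHY}. The construction was extended to directors in $\Sp$ in \cite{ZZ10,CZZ}, and to the damped case in \cite{CZ}.

Dissipative solutions were obtained by Zhang and Zheng \cite{ZZ03,ZZ05} and by Bressan and Huang \cite{BH}, through approximations tailored to the characteristic form of the equation. These works assume that $c$ is monotone, which the nematic wave speed is not. Viscous limits have been treated for related first order equations: for the Hunter-Saxton equation with special data in \cite{HZ}, and for the Camassa-Holm equation in \cite{XZ}. There the compactness rests on a one-sided bound for the gradient. We know of no proof that the solutions of \eqref{vw} with the added term $\e\theta_{txx}$ converge to a weak solution, even for monotone $c$.

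\subsubsection{On the full Ericksen-Leslie system}
Local solutions of \eqref{EL}, and small global ones, were obtained in \cite{JL}. For large data, \cite{CHL} proved cusp formation and the existence of weak solutions for Poiseuille flow with one choice of the Leslie coefficients. That paper discovered that the flux $J$ is more regular than its two summands, a fact that we also use. General coefficients were treated in \cite{CLS}, boundary value problems in \cite{CHZ}, and axisymmetric flow in a tube in \cite{CHXZ}. In these papers the director is described by a single angle. In \cite{CHL,CLS} the data need more regularity than finite energy, and the solutions are built from the characteristic coordinates of the conservative theory.

\subsection{Main results of this work}

\paragraph{\underline{\bf Vanishing viscosity and global existence}}
Set
\[
\cE(t)=\frac12\int_\R\big(|u|^2+|n_t|^2+c^2|n_x|^2\big)dx,\qquad
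\mathcal D(t)=\int_\R\big(J\cdot G^{-1}J+n_t\cdot\Gamma n_t\big)dx .
\]

\begin{definition}\label{def}
A pair $(u,n)$, with $n:\R\times[0,\infty)\to\Sp$ continuous, is a global weak solution of \eqref{sys}--\eqref{data} if the following hold.
\begin{itemize}
\item[(i)] For every $T$, we have $u,n_t,n_x\in L^\infty(0,T;L^2)$ and $u_x\in L^2(0,T;L^2)$.
\item[(ii)] In the sense of distributions, $u_t=J_x$ and
\[
n_{tt}-(c^2n_x)_x+c|n_x|^2\nabla c+\big(|n_t|^2-c^2|n_x|^2\big)n+\Gamma n_t+FJ=0 .
\]
\item[(iii)] We have $n(\cdot,0)=n_0$. The map $t\mapsto(u,n_t,n_x)$ is weakly continuous in $L^2$ and tends strongly to $(u_0,w_0,z_0)$ as $t\to0$.
\end{itemize}
\end{definition}

For the viscous problem we use smooth data $(u_0^\e,n_0^\e,w_0^\e)$ satisfying \eqref{data}, with $u_0^\e,w_0^\e,z_0^\e\in H^j(\R)$ for all $j$. We require that $n_0^\e\to n_0$ uniformly, that $(u_0^\e,w_0^\e,z_0^\e)\to(u_0,w_0,z_0)$ in $L^2$, and that
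\begin{equation}\label{prep}
\e\|\p_x(u_0^\e,w_0^\e,z_0^\e)\|_{L^2}+\e^2\|\p_x^2z_0^\e\|_{L^2}\to0 .
\end{equation}
Such data always exist: mollify at scale $\sqrt\e$, normalize the director, and project its velocity.

\begin{thm}\label{main}
Assume \eqref{coef}, \eqref{data} and \eqref{prep}. For every $T>0$ and all small $\e$, the viscous problem has a smooth solution $(u^\e,n^\e)$ on $[0,T]$. Every sequence $\e\to0$ has a subsequence that converges to a global weak solution $(u,n)$ of \eqref{sys} in the following sense.
\begin{itemize}
\item[(i)] $n^\e\to n$ locally uniformly for $t\ge0$, and $u^\e\to u$ locally uniformly for $t>0$.
\item[(ii)] $(n_t^\e,n_x^\e)(t)\to(n_t,n_x)(t)$ in $L^q_{loc}(\R)$ for every $t\ge0$ and $1\le q<2$.
\item[(iii)] $|\nabla c(n^\e)|\big(|n^\e_t|^2+|n^\e_x|^2\big)$ converges in $L^1_{loc}(\R\times[0,\infty))$ to the same expression in $n$.
\end{itemize}
The limit $n$ is H\"older continuous with exponent $1/2$, and for every $t>0$
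\begin{equation}\label{energy}
\cE(t)+\int_0^t\mathcal D\,ds+\limsup_{\e\to0}\ \e\int_0^t\!\!\int_\R|D_xn^\e_t|^2\,dxds\le\cE(0).
\end{equation}
\end{thm}

No sign condition is placed on $\nabla c$. The existence statement also appears to be new when the director leaves the plane of the flow.

\smallskip
\paragraph{\underline{\bf Loss of energy in the limit}}
Planar flows have the form ${\bf u}=(0,0,u)$ and $n=(\sin\theta,0,\cos\theta)$. For them the viscous problem reads
\begin{equation}\label{planar}
\begin{split}
u_t&=\big(g(\theta)u_x+h(\theta)\theta_t\big)_x,\\
\theta_{tt}+\gamma_1\theta_t&=c(\theta)\big(c(\theta)\theta_x\big)_x-h(\theta)u_x+\e\theta_{txx}.
\end{split}
\end{equation}
When $\e=0$, this is the Poiseuille system of \cite{CHL,CLS}. The proof of Theorem \ref{main} applies to \eqref{planar}, with the terms normal to the sphere deleted, for any smooth periodic coefficients with $c,g>0$ and $\gamma_1\ge h^2/g$. The choice $h=\gamma_1=0$ gives \eqref{vw}. We write $s_\pm=\max\{\pm s,0\}$.

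\begin{thm}\label{anom}
Given $T>0$ and a bound on $\cE(0)$, there is a constant $C_*$ with the following properties. Let $(u,\theta)$ be a limit of solutions of \eqref{planar} as in Theorem \ref{main}, and set $R=\theta_t+c\theta_x$ and $S=\theta_t-c\theta_x$.
\begin{itemize}
\item[(i)] The expanding part of the gradient satisfies
\[
\int_0^T\!\!\int_\R t^2\Big[\big(c'(\theta)R\big)_-^4+\big(c'(\theta)S\big)_-^4\Big]dxdt\le C_* .
\]
\item[(ii)] If the compressive part of the data satisfies
\begin{equation}\label{steep}
\int_\R\Big[\big(c'(\theta)R\big)_+^3+\big(c'(\theta)S\big)_+^3\Big](x,0)\,dx>C_* ,
\end{equation}
then $\liminf_{\e\to0}\e\int_0^T\!\int_\R(\theta^\e_{tx})^2dxdt>0$. In particular,
\[
\cE(T)+\int_0^T\mathcal D\,dt<\cE(0).
\]
\end{itemize}
\end{thm}

Condition \eqref{steep} allows smooth data of arbitrarily small energy. For example, fix $\theta^*$ with $c'(\theta^*)\ne0$ and $0\not\equiv\phi\in C_c^\infty(\R)$. Take $u=0$, $R=0$ and $\theta=\theta^*+\delta^{3/5}\phi(x/\delta)$ at $t=0$. As $\delta\to0$, the energy is of order $\delta^{1/5}$, while the integral in \eqref{steep} is of order $\delta^{-1/5}$.

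Across a generic singular curve, a conservative solution of \eqref{vw} has a two-sided cusp of exponent $2/3$ \cite{BHY}. Its gradient has opposite signs on the two sides and belongs to $L^4$ on neither. By (i), such a solution is never a viscous limit.

\begin{remark}
We do not prove that the limit is independent of the subsequence. We also leave open the case of a nonplanar director with $K_1\ne K_2$. There the splay and twist waves have different speeds, which coincide when $n$ points along the $x$-axis \cite{AH}.
\end{remark}

The paper is organized as follows. Section \ref{ideas} fixes the notation and explains the method. Section \ref{est} contains the viscous estimates, including those on $J$. Section \ref{laws} derives balance laws for the two wave families, and Section \ref{comp} proves compactness. Theorems \ref{main} and \ref{anom} are proved in Sections \ref{exist} and \ref{loss}. The reduction of \eqref{EL} is in Appendix A.

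\section{The viscous system and the ideas of the analysis}\label{ideas}

\subsection{Energy decay for smooth solutions}
We fix $T$ and drop the superscript $\e$. We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\iint$ for the integral over $\R\times(0,T)$. All estimates are for small $\e$, and $o(1)$ refers to $\e\to0$. Unless stated otherwise, $C$ depends only on $T$, the coefficients and a bound on $\cE(0)$. Put
\[
w=n_t,\quad z=n_x,\quad f=-\Gamma w-FJ,\quad p_j=|\p_x^jw|+|\p_x^jz|,\quad p=p_0 .
\]
Expanding the covariant derivatives in \eqref{visc} gives
\begin{equation}\label{wz}
z_t=w_x,\qquad w_t=c^2z_x+\e w_{xx}+H,\qquad H=H_0+f+\e H_1,
\end{equation}
where
\begin{align*}
H_0&=(c^2)_xz-c|z|^2\nabla c+(c^2|z|^2-|w|^2)n,\\
H_1&=(2w_x\cdot z+w\cdot z_x)n+(w\cdot z)z .
\end{align*}
Since $u_x=G^{-1}J-F^Tw$, multiplying the equations by $u$ and $w$ yields
\begin{equation}\label{enid}
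\frac{d\cE}{dt}+\mathcal D+\e\|D_xw\|^2=0 .
\end{equation}
Hence $\|u\|+\|p\|\le C$, and $\iint(|J|^2+|f|^2+\e|D_xw|^2)\le C$. The bound on $\|p\|$ makes $n$ uniformly H\"older continuous with exponent $1/2$ in $(x,t)$. We shall often use the Gagliardo-Nirenberg inequalities
\begin{equation}\label{GN}
\|p\|_{L^\infty}^2+\|p\|_{L^4}^4+\|p\|_{L^6}^3\le C\|p_1\|,\qquad\|p_1\|_{L^\infty}^2\le C\|p_1\|\,\|p_2\| .
\end{equation}

\subsection{Main ideas of proofs}
The only term without obvious weak continuity is $c|z|^2\nabla c$. We must exclude both oscillation and concentration in it. When $\nabla c$ changes direction, concentrated energy may be stored and released later, and a one-sided bound is not available to control this.

Let $R$ be the amplitude of the backward waves. Between two backward characteristics, consider the length $M_0$, the integral $M_1$ of $R$, and the integral $M_2$ of $|R|^2$. The self-interaction of these waves gives
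\[
M_0'=-2k\cdot M_1,\qquad M_1'=-kM_2,\qquad M_2'=0,
\]
for a certain vector $k$. This system preserves the variance
\[
Q=M_0M_2-|M_1|^2\ge0,
\]
whatever the direction of $k$. Viscous dissipation lowers $M_2$ and leaves $M_0$ and $M_1$ alone, so it lowers $Q$. If the sum of $\sqrt Q$ over a fine partition is small initially, it therefore stays small. This says that $R$ is close in $L^1$ to a step function, which gives compactness.

The infinitesimal identity $Q=0$ is the familiar constraint in the Lagrangian theory of conservative solutions \cite{HR}. The use of the measure $(1+|R|^2)dx$ to follow characteristics comes from \cite{BZ,BCZ}.

Two further points need care. The viscosity in \eqref{visc} couples the two wave families, and we decouple them by correcting the Riemann variables by $\e D_xz/2$, in the spirit of Kanel's estimate \cite{Kan}. Also, the forward waves enter the equation for $R$ as rough coefficients. We remove them by integrating by parts along the backward characteristics, as in compensated compactness.

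\section{Estimates on viscous solutions and on $J$}\label{est}

\begin{lemma}\label{L1}
We have $\e\iint p_1^2\le C$ and $\sup_t\e\|p_1\|=o(1)$. Moreover,
\begin{equation}\label{kaw}
\e\iint p_1^2\le C\e\iint|D_xw|^2+o(1),\qquad\e^3\iint|w_{xx}|^2=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the equation for $w$ in \eqref{wz} by $\e z_x$ and use $w_{xx}=z_{xt}$:
\begin{equation}\label{BD}
\frac d{dt}\Big(\frac{\e^2}2\|z_x\|^2-\e\int w\cdot z_x\Big)+\e\int c^2|z_x|^2=\e\|w_x\|^2-\e\int H\cdot z_x .
\end{equation}
Since $n\cdot z_x=-|z|^2$, we have $|H_1\cdot z_x|\le Cp^3p_1$. Thus \eqref{GN} gives
\[
\int|H\cdot z_x|\le C\big(\|p_1\|^{3/2}+\|f\|\,\|p_1\|+\e\|p_1\|^2\big),\qquad\|w_x\|^2\le\|D_xw\|^2+C\|p_1\| .
\]
Integration of \eqref{BD} and Young's inequality prove $\e\iint p_1^2\le C$.

Next multiply the same equation by $-\e^2w_{xx}$ to get
\[
\e^2\frac d{dt}\int\big(|w_x|^2+c^2|z_x|^2\big)+\e^3\|w_{xx}\|^2\le\e\|H\|^2+C\e^2\|p_1\|^{5/2}.
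\]
Here $\|H\|^2\le C(\|p_1\|+\|f\|^2+\e^2\|p_1\|^2+\e^2\|p_1\|^3)$. With $Y=\sup_t\e\|p_1\|$, the first bound and \eqref{prep} give
\[
Y^2+\e^3\iint|w_{xx}|^2\le o(1)+C\e Y+C(\e Y)^{1/2}.
\]
So the left side is $o(1)$. Returning to \eqref{BD}, we see that the terms at $t=0,T$ and the term containing $H$ are $o(1)$. This gives the first part of \eqref{kaw}.
\end{proof}

In particular, $\sup_t\e\|p\|_{L^\infty}^2=o(1)$ by \eqref{GN}. The next lemma is a viscous, finite energy version of the cancellation found in \cite{CHL}.

\begin{lemma}\label{LJ}
We have
\[
\sup_t\,t\|J\|^2+\iint t|J_x|^2\le C,\qquad\e^2\iint|J_x|^2=o(1).
\]
The family $\{J^\e\}$ is precompact in $L^2_{loc}(\R\times(0,T])$.
\end{lemma}

\begin{proof}
From $u_{xt}=J_{xx}$ we get $(G^{-1}J)_t=J_{xx}+(F^Tw)_t$. By \eqref{wz} and Lemma \ref{L1},
\[
(F^Tw)_t=\big(F^T(c^2z+\e w_x)\big)_x+F^Tf+r,\qquad\|c^2z+\e w_x\|+\|r\|_{L^1}\le C .
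\]
Multiplying by $J$, we obtain
\[
\frac12\frac d{dt}\int J\cdot G^{-1}J+\|J_x\|^2\le C\big(\|J\|_{L^4}^2+\|J_x\|+\|J\|_{L^\infty}+\|J\|^2+1\big).
\]
As $\|J\|_{L^\infty}^2\le C\|J\|\,\|J_x\|$, the right side is at most $\frac12\|J_x\|^2+C(1+\|J\|^2)$. Integrate with the weight $t$ for the first estimate. Integrate without a weight for the second, using $\e\|J(0)\|=o(1)$.

For $\tau>0$, the function $G^{-1}J$ is now bounded in $L^2(\tau,T;H^1)$, and its time derivative is bounded in $L^2(\tau,T;H^{-1})$. The Aubin-Lions lemma and the equicontinuity of $n$ give the compactness.
\end{proof}

\begin{lemma}\label{L2}
We have $\sup_t\e^2\|z_{xx}\|=o(1)$ and $\e^3\iint p_2^2=o(1)$.
\end{lemma}

\begin{proof}
Differentiate the equation for $w$ in $x$ and multiply by $\e^3z_{xx}$:
\[
\frac d{dt}\Big(\frac{\e^4}2\|z_{xx}\|^2-\e^3\!\int w_x\cdot z_{xx}\Big)+\frac{\e^3}2\!\int c^2|z_{xx}|^2\le\e^3\|w_{xx}\|^2+C\e^3\|H_x+(c^2)_xz_x\|^2 .
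\]
Since $\e p\le1$,
\[
|H_x+(c^2)_xz_x|\le C\big(pp_1+p^3+p_1+p^2+p|J|+|J_x|\big)+C\e\big(pp_2+p_1^2\big).
\]
By \eqref{GN} and Lemmas \ref{L1} and \ref{LJ}, the first group contributes $o(1)$ after integration in time. The second contributes at most
\[
C\e^5\int_0^T\big(\|p_1\|\,\|p_2\|^2+\|p_1\|^3\|p_2\|\big)dt=o(1)\Big(1+\e^3\iint p_2^2\Big).
\]
We conclude with \eqref{kaw} and \eqref{prep}.
\end{proof}

The equations for $(n,z,u,w)$ form a hyperbolic-parabolic system, which has local smooth solutions \cite{VH}. The constraint is preserved, because $|n|^2-1$ solves a linear homogeneous equation. For fixed small $\e$, the three lemmas bound $(u,w,z)$ in $L^\infty(0,T;H^1)\cap L^2(0,T;W^{1,\infty})$. The standard higher order energy estimates then continue the solution to $[0,T]$.

For later use we set $\eta(t)=\e\|p_1\|_{L^\infty}+\e\|p\|^2_{L^\infty}$. By \eqref{GN} and the lemmas,
\begin{equation}\label{eta}
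\int_0^T\eta^2dt\le C\e^2\int_0^T\big(\|p_1\|\,\|p_2\|+\|p_1\|^2\big)dt=o(1).
\end{equation}

\section{Balance laws for the two wave families}\label{laws}

Define
\[
y=D_xz=z_x+|z|^2n,\qquad R=w+cz-\frac\e2y,\qquad S=w-cz-\frac\e2y .
\]
We also put $k=\nabla c/(4c)$ and $\p_-=\p_t-c\p_x$. The vectors $R$ and $S$ are tangent to the sphere and bounded in $L^\infty(0,T;L^2)$. We have
\begin{equation}\label{kin}
c_x=2k\cdot(R-S),\qquad\p_-n=S+O(\eta),\qquad\sup_t\e\|y\|=o(1).
\end{equation}
The reflection $x\mapsto-x$ exchanges $R$ and $S$. Each statement about $R$ below therefore has a counterpart for $S$.

\begin{lemma}\label{LR}
Let $V=\frac\e2(w_x+cz_x)$ and $m=\e|w_x+cz_x|^2$. Then
\begin{equation}\label{Req}
\p_-R=\cN+\mathsf f+V_x,\qquad\cN=2(k\cdot R)(R-S)-k|R-S|^2-(R\cdot S)n,
\end{equation}
where $\mathsf f=-\frac12\Gamma(R+S)-FJ+r$ and $\iint|r|^2=o(1)$. Moreover,
\begin{equation}\label{Vm}
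|V|\le C\eta,\qquad\iint|2V\cdot R_x-m|=o(1),\qquad\iint\big(m+|V||R_x|\big)\le C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{wz}, $\p_-(w+cz)=\cN_0+f+\e w_{xx}+\e H_1$, where $\cN_0$ is $\cN$ evaluated at $w\pm cz$. Also $\p_-y=w_{xx}-cz_{xx}+O(pp_1+p^3)$. The terms of third order in $\p_-R$ thus add up to $\frac\e2(w_{xx}+cz_{xx})=V_x+O(\e pp_1)$. This gives \eqref{Req} with
\[
|r|\le C\big(\e pp_1+\e p^3+\e^2p_1^2+\e p_1+\e p^2\big).
\]
By \eqref{GN},
\[
\|r\|^2\le C\big(\e^2\|p_1\|^3+\e^2\|p_1\|^2+\e^2\|p_1\|+\e^4\|p_1\|^3\|p_2\|\big),
\]
and the time integral of the right side is $o(1)$. Next,
\[
R_x=w_x+cz_x+O(p^2+\e p_2+\e pp_1).
\]
The integrals of $\e p^2p_1$, $\e^2p_1p_2$ and $\e^2pp_1^2$ are all $o(1)$, which proves \eqref{Vm}.
\end{proof}

Multiplying \eqref{Req} by $2R$ and using \eqref{kin}, we find
\begin{equation}\label{R2}
\begin{split}
&(|R|^2)_t-(c|R|^2+2R\cdot V)_x=\sigma_R,\\
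&\sigma_R:=2(k\cdot S)|R|^2-2(k\cdot R)|S|^2+2R\cdot\mathsf f-2V\cdot R_x .
\end{split}
\end{equation}
Likewise $(|S|^2)_t+(c|S|^2-2S\cdot V_S)_x=\sigma_S$, with $V_S=\frac\e2(w_x-cz_x)$.

\begin{lemma}\label{Lint}
We have $\iint|R|^2|S|^2\le C$ and $\iint(|\sigma_R|+|\sigma_S|)\le C$.
\end{lemma}

\begin{proof}
We use the interaction potential $\Theta(t)=\int\!\!\int_{x<x'}|S(x)|^2|R(x')|^2dxdx'$, which is bounded. Put $A=\|\,|R||S|\,\|$. The two balance laws give
\[
\Theta'\le-2(\min c)A^2+C\eta A+C\int(|\sigma_R|+|\sigma_S|)dx .
\]
By \eqref{Vm}, the last integral is at most $CA$ plus a function that is bounded in $L^1(0,T)$. Young's inequality and \eqref{eta} complete the proof.
\end{proof}

The next lemma excludes concentration wherever it could affect the equation. Estimates of this type for scalar problems go back to \cite{ZZ03,XZ}.

\begin{lemma}\label{Lui}
For $\Lambda\ge2$,
\[
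\iint_{|R|>\Lambda}|k||R|^2\le C(\log\Lambda)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Choose $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,\sqrt\Lambda]$, $\chi=1$ on $[\Lambda,\infty)$, and $|s\chi'|+|s^2\chi''|\le C/\log\Lambda$. Let $\beta(R)=\chi(|R|)R$. Then $\beta'=\chi I+O(1/\log\Lambda)$ and $|\beta''|\le C\Lambda^{-1/2}$.

On the support of $\beta$ we have $1\le|R|/\sqrt\Lambda$. Hence \eqref{Req} and \eqref{kin} give
\[
\beta_t-(c\beta+\beta'V)_x=-\chi k|R|^2+O\Big(\frac{|R|^2}{\log\Lambda}\Big)+O\Big(\frac{|R|^2|S|+|R||S|^2+|R||\mathsf f|+|V||R_x|}{\sqrt\Lambda}\Big).
\]
Take the scalar product with $k(n)$ and integrate by parts. The left side produces $\int k\cdot\beta\,dx$ at $t=0,T$, together with the integrals of $\p_-k\cdot\beta$ and $k_x\cdot\beta'V$. These integrands are bounded by $C\Lambda^{-1/2}$ times $|R|^2$, $(|S|+\eta)|R|^2$ and $\eta p|R|$, respectively. By Lemma \ref{Lint} we obtain $\iint\chi|k|^2|R|^2\le C/\log\Lambda$. The Cauchy-Schwarz inequality finishes the proof.
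\end{proof}

\section{Compactness along viscous characteristics}\label{comp}

We pass to a sequence $\e\to0$ along which $n^\e$ converges locally uniformly and $J^\e$ converges in $L^2_{loc}(\R\times(0,T])$. In this section we work in a rectangle $\cK=[-L,L]\times[0,T]$, and constants may depend on $L$.

\subsection{The transversal terms}
The forward waves and the fluid act on $R$ through the vector and the skew-symmetric matrix
\[
b=-k|S|^2-\tfrac12\Gamma S-FJ,\qquad\Omega=(2k-n)\otimes S-S\otimes(2k-n).
\]

\begin{lemma}\label{Ldec}
Let $\cT=b$ or $\cT=\Omega$, let $0<\delta<1/16$, and put $\omega(\delta)=|\log\delta|^{-1/4}$. On $\cK$ we can write
\[
\cT=\mathsf h+\p_-Z+\varrho
\]
with the following properties. Norms in $x$ are taken on $[-L,L]$.
\begin{itemize}
\item[(a)] $|\mathsf h(x,t)-\mathsf h(x',t)|\le C_\delta|x-x'|^{1/2}$, and $\mathsf h$ is skew-symmetric if $\cT=\Omega$.
\item[(b)] $|Z|+\|Z_x\|_{L^1}\le C$, and $\sup_t\|Z\|_{L^2}+\big(\int_0^T\|Z\|_{L^\infty}^2dt\big)^{1/2}\le C\omega(\delta)$.
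\item[(c)] $\iint_\cK|\varrho|(1+|R|)\le C\omega(\delta)+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat three types of terms separately.

\emph{The term $FJ$.} Take $Z=0$. Let $\mathsf h=0$ for $t<\delta$. For $t>\delta$, let $\mathsf h$ be a fixed smooth function within distance $\delta$ of $\lim F(n^\e)J^\e$ in $L^2$. Then (c) holds, since $\iint_{\cK\cap\{t<\delta\}}|J|(1+|R|)\le C\sqrt\delta$.

\emph{Terms linear in $S$.} These have the form $A(n)[S]$, where $A(n)$ is a linear map with values in vectors or in skew-symmetric matrices. Extend $n$ constantly in time outside $[0,T]$, and let $n^\delta$ be its mollification in $(x,t)$ at scale $\delta$. Then $|n-n^\delta|\le C\sqrt\delta$. Set
\[
\mathsf h=A(n)[\p_-n^\delta],\qquad Z=A(n)[n-n^\delta].
\]
By \eqref{kin}, $|\varrho|\le C(\sqrt\delta\,|S|+\eta)$. Properties (a)--(c) follow.

\emph{The term $k|S|^2$.} Let $\phi_\delta$ be a mollifier in $x$ supported in $[-\delta,\delta]$. Let $K_\delta$ be the compactly supported primitive of $\delta_0-\phi_\delta$, where $\delta_0$ is the Dirac mass. Then $|K_\delta|\le1$ and $\|K_\delta\|\le C\sqrt\delta$. Put $\Psi=K_\delta*|S|^2$, so that
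\[
|\Psi|+\|\Psi_x\|_{L^1}\le C,\qquad\|\Psi\|\le C\sqrt\delta .
\]
The balance law for $|S|^2$ gives
\[
2c|S|^2=\mathsf h_1-\p_-\Psi+\varrho_1,
\]
where
\[
\mathsf h_1=\phi_\delta*(c|S|^2)+c\,\phi_\delta*|S|^2,\qquad\varrho_1=(\delta_0-\phi_\delta)*(2S\cdot V_S)+K_\delta*\sigma_S .
\]
By Lemma \ref{Lint} and \eqref{eta}, $\int_0^T\|\varrho_1\|dt\le C\sqrt\delta+o(1)$. We take
\[
\mathsf h=\frac{k\mathsf h_1}{2c},\qquad Z=-\frac{k\Psi}{2c},\qquad\varrho=\frac{k\varrho_1}{2c}+\Psi\,\p_-\Big(\frac k{2c}\Big).
\]
Property (a) is clear. Property (c) follows from $|\p_-(k/2c)|\le C(|S|+\eta)$, the bound on $\|\Psi\|$, and Lemma \ref{Lint}.

In (b), only the last norm remains to be estimated. By the H\"older continuity of $k(n)$, for any $\Lambda\ge2$,
\[
|Z(x,t)|\le C\int_{x-\delta}^{x+\delta}|k||S|^2dx'+C\sqrt\delta\le C\Big(\delta\Lambda^2+\sqrt\delta+\int_{|S|>\Lambda}|k||S|^2dx'\Big).
\]
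Take $\Lambda=\delta^{-1/4}$. Lemma \ref{Lui} gives $\int_0^T\|Z\|_{L^\infty}dt\le C\omega(\delta)^2$. Since $Z$ is bounded, (b) follows.
\end{proof}

\subsection{The variance estimate}

\begin{prop}\label{P}
For every $t_0\in[0,T]$, the sequences $R^\e(t_0)$ and $S^\e(t_0)$ are precompact in $L^1_{loc}(\R)$.
\end{prop}

\begin{proof}
At $t_0=0$ this follows from the assumptions on the data. Let $t_0>0$ and fix a bounded interval $I$. It suffices to treat $R$.

\smallskip
\noindent\emph{Step 1: strips.} Given an integer $N$, divide $I$ into $N$ intervals on which the integrals of $1+|R(t_0)|^2$ are equal. From their endpoints, solve backward in time
\[
\gamma'=-c-v,\qquad v:=\frac{2R\cdot V}{1+|R|^2}.
\]
These curves do not cross. Since $|v|(1+|R|)\le C\eta$, they stay in a rectangle $\cK$ that is independent of $\e$ and $N$. They bound strips $\Sigma_j$ with time slices $I_j(t)$, for $j=1,\dots,N$.

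The velocity was chosen so that $1+|R|^2$ has no flux through the curves. Indeed, by \eqref{R2},
\[
\frac d{dt}\int_{I_j(t)}(1+|R|^2)dx=\int_{I_j(t)}(\sigma_R-c_x)dx .
\]
Hence the sizes $\ell_j:=\sup_{t\le t_0}\int_{I_j(t)}(1+|R|^2)dx$ satisfy
\begin{equation}\label{size}
\ell_j\le\frac CN+\iint_{\Sigma_j}|\sigma_R-c_x|,\qquad\sum_j\ell_j\le C .
\end{equation}
The length of $I_j(t)$ is at most $\ell_j$. So the oscillation of $n$ on $I_j(t)$ is at most $C\ell_j^{1/2}$.

\smallskip
\noindent\emph{Step 2: moments.} We use the weight $a=c^{-1/2}$, for which $\p_-a=-2a\,k\cdot S+O(\eta)$. From \eqref{kin}, \eqref{Req} and \eqref{R2} we obtain
\begin{equation}\label{three}
\begin{aligned}
a_t-(ca)_x&=s_0:=-2a\,k\cdot R+r_0,\\
(aR)_t-(caR+aV)_x&=s_1:=a\big(-k|R|^2+\Omega R-\tfrac12\Gamma R+b\big)+r_1,\\
(a|R|^2)_t-(ca|R|^2+2aR\cdot V)_x&=s_2:=a\big(2R\cdot b-R\cdot\Gamma R-m\big)+r_2 .
\end{aligned}
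\end{equation}
In the second line we used $n\cdot R=0$. The remainders are bounded by multiples of $\eta(1+p^2+|R|^2)$, $|r|(1+|R|)$ and $|2V\cdot R_x-m|$. Therefore $\iint_\cK|r_i|=o(1)$. The last of these three quantities occurs only in $r_2$, and so
\begin{equation}\label{src}
\int_0^T\Big(\int_{-L}^L(|s_0|+|s_1|)dx\Big)^2dt\le C .
\end{equation}

Fix one strip and omit the index $j$ on its moments. Write $\av\phi=\int_{I_j(t)}\phi\,a\,dx$, and define
\[
M_0=\av1,\qquad M_1=\av R,\qquad M_2=\av{|R|^2},\qquad Q_j=M_0M_2-|M_1|^2 .
\]
Then $|M_i|\le C\ell_j$. The boundary fluxes in \eqref{three} are $-av$, $a(V-vR)$ and $av$. Consequently
\[
M_i'=\int_{I_j(t)}s_i\,dx+O(\eta).
\]
Discarding the nonpositive term $-M_0\av m$, we get
\begin{equation}\label{Q}
\begin{split}
Q_j'\le{}&2\big[M_1\cdot\av{k|R|^2}-M_2\av{k\cdot R}\big]+\big[M_1\cdot\av{\Gamma R}-M_0\av{R\cdot\Gamma R}\big]\\
&+2\big[M_0\av{b\cdot R}-M_1\cdot\av b-M_1\cdot\av{\Omega R}\big]+\ell_j\,r_*(t),
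\end{split}
\end{equation}
with $\int_0^{t_0}|r_*|dt=o(1)$.

Suppose for a moment that $k$ and $\Gamma$ are constant on $I_j(t)$. Then the first bracket vanishes. The second is nonpositive, by $\Gamma\ge0$ and the Cauchy-Schwarz inequality. In general we freeze $k$ and $\Gamma$ at one point of $I_j(t)$. By Step 1, the sum of these two brackets is then at most $C\ell_j^{5/2}$.

\smallskip
\noindent\emph{Step 3: the third bracket.} Insert the decompositions of Lemma \ref{Ldec}. The bracket vanishes if $b$ is a constant vector and $\Omega$ is a constant skew-symmetric matrix. By (a), the terms $\mathsf h$ thus contribute at most $C_\delta\ell_j^{5/2}$. The terms $\varrho$ contribute at most $C\ell_j\iint_{\Sigma_j}|\varrho|(1+|R|)$ after integration in time.

Componentwise, each remaining term has the form $M\av{\phi\,\p_-Z}$, where $M\in\{M_0,M_1\}$ and $\phi\in\{1,R\}$. Let $s$ be the source of $a\phi$ in \eqref{three}, so $s=s_0$ or $s=s_1$. Then
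\[
\frac d{dt}\av{\phi Z}=\av{\phi\,\p_-Z}+\int_{I_j(t)}Zs\,dx+O(\eta).
\]
The term $O(\eta)$ contains the boundary fluxes and the integral of $aVZ_x$, which are controlled by (b). Multiply by $M$ and integrate by parts in time. We use
\[
|\av{\phi Z}|\le C\ell_j\|Z\|_{L^\infty},\qquad|M'|\le\int_{I_j(t)}(|s_0|+|s_1|)dx+C\eta .
\]
It follows that $\big|\int_0^{t_0}M\av{\phi\,\p_-Z}dt\big|$ is at most $C\ell_j$ times
\[
\sum_{t\in\{0,t_0\}}\int_{I_j(t)}|Z|(1+|R|)dx+\int_0^{t_0}\|Z\|_{L^\infty}\int_{I_j(t)}(|s_0|+|s_1|)dx\,dt+o(1).
\]
The strips are disjoint. By (b) and \eqref{src}, the sum of these expressions over $j$ is at most $C\omega(\delta)+N\,o(1)$. Together with (c), this proves
\begin{equation}\label{Qfin}
Q_j(t_0)\le Q_j(0)+\ell_je_j+C_\delta\ell_j^{5/2},\qquad e_j\ge0,\quad\sum_je_j\le C\omega(\delta)+N\,o(1).
\end{equation}

\smallskip
\noindent\emph{Step 4: summation.} Fix $\lambda\in(0,1)$. By \eqref{size}, at most $C/\lambda$ strips have $\ell_j>\lambda$. For each of them we use only the trivial bound $\sqrt{Q_j(t_0)}\le C/N$.

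For the other strips we use \eqref{Qfin} and the identity
\[
Q_j=M_0\min_{\xi\in\R^3}\av{|R-\xi|^2}.
\]
Choose a Lipschitz function within distance $\delta$ in $L^2$ of $w_0+c(n_0)z_0$, which is the limit of $R^\e(0)$. On each $I_j(0)$ let $\xi$ be one of its values. By the Cauchy-Schwarz inequality and \eqref{size},
\[
\sum_{\ell_j\le\lambda}\sqrt{Q_j(0)}\le C\delta+C_\delta\lambda+o(1).
\]
Similarly, $\sum_j\sqrt{\ell_je_j}\le C(\sum_je_j)^{1/2}$ and $\sum_{\ell_j\le\lambda}\ell_j^{5/4}\le C\lambda^{1/4}$. Therefore
\begin{equation}\label{sum}
\limsup_{\e\to0}\sum_{j=1}^N\sqrt{Q_j(t_0)}\le C\omega(\delta)^{1/2}+C_\delta\lambda^{1/4}+\frac C{\lambda N}.
\end{equation}
The right side can be made arbitrarily small by choosing first $\delta$, then $\lambda$, and then $N$.

Let $\bar R^\e$ be the step function equal to $M_1/M_0$ on each $I_j(t_0)$. Since $\av{|R-M_1/M_0|}\le\sqrt{Q_j}$, we have
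\[
\|R^\e(t_0)-\bar R^\e\|_{L^1(I)}\le C\sum_j\sqrt{Q_j(t_0)} .
\]
The function $\bar R^\e$ has $N$ steps and is bounded in $L^2(I)$. Such functions form a precompact subset of $L^1(I)$. By \eqref{sum}, the sequence $R^\e(t_0)$ is totally bounded in $L^1(I)$.
\end{proof}

\section{Global existence and energy decay}\label{exist}

We now prove Theorem \ref{main}. The viscous solutions were obtained in Section \ref{est}. By a diagonal argument it is enough to work on $[0,T]$.

The triple $(u^\e,w^\e,z^\e)$ is bounded in $L^\infty(0,T;L^2)$. By the equations and Lemma \ref{L1}, its time derivative is bounded in $L^2(0,T;H^{-1})$. Along a subsequence it therefore converges weakly in $L^2$ at every time, and the limit $(u,w,z)$ is weakly continuous in time. We may assume that $n^\e\to n$ locally uniformly and that $J^\e$ converges as in Lemma \ref{LJ}. Then $w=n_t$, $z=n_x$, and $n$ is H\"older continuous with exponent $1/2$.

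For $\tau>0$, Lemma \ref{LJ} bounds $u^\e_x$ in $L^\infty(\tau,T;L^2)$ and $u^\e_t$ in $L^2(\tau,T;L^2)$. So $u^\e$ is equicontinuous for $t\ge\tau$, which proves (i). Proposition \ref{P} and \eqref{kin} turn the weak convergence of $(w^\e,z^\e)(t)$ into convergence in $L^1_{loc}$. Interpolation with the $L^2$ bound gives (ii).

In particular, $R^\e$ and $S^\e$ converge in measure on bounded subsets of $\R\times[0,T]$. By Lemma \ref{Lui}, the functions $|k(n^\e)|(|R^\e|^2+|S^\e|^2)$ are uniformly integrable. Vitali's theorem and \eqref{kin} give (iii). They also give the convergence in $L^1_{loc}$ of
\[
c|z^\e|^2\nabla c=k|R^\e-S^\e|^2 .
\]
The product $R^\e\cdot S^\e$ is bounded in $L^2$ by Lemma \ref{Lint}, so it too converges in $L^1_{loc}$. It differs from $|w^\e|^2-c^2|z^\e|^2$ by $o(1)$ in $L^1$.

The viscous terms $\e w^\e_{xx}$ and $\e H_1$ tend to zero in distributions. All other terms are linear in $(u^\e,u_x^\e,w^\e,z^\e)$, with coefficients that converge locally uniformly. Hence $(u,n)$ satisfies Definition \ref{def}(i) and (ii).

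Inequality \eqref{energy} follows from \eqref{enid} by weak lower semicontinuity. Finally, $(u,w,cz)(t)$ converges weakly to its initial value as $t\to0$, and $\cE(t)\le\cE(0)$. The convergence is therefore strong, which gives Definition \ref{def}(iii). \qed

\section{Loss of energy for planar flows}\label{loss}

We prove Theorem \ref{anom}. For \eqref{planar}, the variables of Section \ref{laws} are the scalars
\[
R,S=\theta_t\pm c\theta_x-\tfrac\e2\theta_{xx},\qquad V=\tfrac\e2(\theta_{tx}+c\theta_{xx}),\qquad k=\frac{c'}{4c}.
\]
Equation \eqref{Req} becomes $\p_-R=k(R^2-S^2)+\mathsf f+V_x$, and \eqref{Vm} holds. For a convex $C^2$ function $\beta$ with bounded second derivative,
\begin{equation}\label{ren}
\begin{split}
\beta(R)_t-\big(c\beta+\beta'V\big)_x={}&k(\beta'R^2-2\beta R)+k(2\beta S-\beta'S^2)\\
&+\beta'\mathsf f-\beta''VR_x .
\end{split}
\end{equation}
We treat $R$ on the set where $k>0$. The set $k<0$ is handled by reversing the sign of $\theta$, and $S$ by reflection.

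Fix a sign $\pm$ and a number $\Lambda>0$. Define $\beta$ by $\beta(0)=\beta'(0)=0$ and $\beta''(R)=\min\{R_\pm,\Lambda\}$, and put
\[
X=R_\pm\min\{R_\pm,\Lambda\}.
\]
For $R_\pm\le\Lambda$ we have $\beta=R_\pm^3/6$. For $R_\pm>\Lambda$ we have $\beta=\frac12\Lambda R_\pm^2-\frac12\Lambda^2R_\pm+\frac16\Lambda^3$. In both ranges,
\begin{equation}\label{beta}
0\le\beta\le|R|X,\qquad|\beta'|\le X\le R^2,\qquad\pm(\beta'R^2-2\beta R)\ge\tfrac16X^2 .
\end{equation}

Multiply \eqref{ren} by $\zeta^2k_+^3$, where $\zeta=t$ for the lower sign and $\zeta=T-t$ for the upper sign, and integrate by parts. We estimate the resulting terms in three groups.

First, consider the terms containing $S$ or $\mathsf f$, and the term in which the derivative falls on $\zeta^2$. We have $|\p_-(k_+^3)|\le Ck_+^2(|S|+\eta)$. By \eqref{beta}, these terms are bounded pointwise by
\[
C\zeta k_+^2X\big(|R||S|+|R|+|\mathsf f|\big)+CR^2S^2 .
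\]
By Young's inequality and Lemma \ref{Lint}, their integral is at most $\frac1{12}\iint\zeta^2k_+^4X^2+C$.

Second, the terms containing $\eta$, and the integral of $\zeta^2(k_+^3)_x\beta'V$, are bounded by $C\Lambda\int_0^T\eta\,dt$. They are $o(1)$ for fixed $\Lambda$.

Third, by \eqref{Vm} we may replace $VR_x$ by $m/2\ge0$, again with an error $o(1)$.

For the lower sign, both the term with $m$ and the term at $t=T$ have a favorable sign. We obtain
\[
\iint t^2k_+^4X^2\le C+o(1),
\]
with $C$ independent of $\Lambda$. Let $\e\to0$ and then $\Lambda\to\infty$. Theorem \ref{main}(ii) and Fatou's lemma give statement (i).

For the upper sign, the term at $t=0$ has the same sign as the main term, while the term with $m$ has the opposite sign. We obtain
\begin{equation}\label{rev}
T^2\int_\R k_+^3\beta(R)(x,0)\,dx\le C+C\Lambda\iint m+o(1).
\end{equation}
Suppose that $\e\iint\theta_{tx}^2\to0$ along some sequence. Then $\iint m\to0$ by \eqref{kaw}. The initial values of $R^\e$ converge in $L^2$, so we can let $\e\to0$ in \eqref{rev}. We then let $\Lambda\to\infty$, using that $\beta$ increases to $R_+^3/6$. The result is $\int k_+^3R_+^3(x,0)\,dx\le C$.

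Adding the three symmetric estimates contradicts \eqref{steep} if $C_*$ is large enough. This proves that the viscous dissipation has a positive lower limit. The strict energy inequality follows from \eqref{energy}. \qed

\appendix
\section{Derivation of system \eqref{sys}}

Let $e$ be the unit vector along the $x$-axis, $n_1=n\cdot e$, and $\Pi=I-e\otimes e$. We identify $u$ with a vector orthogonal to $e$. For fields that depend only on $(x,t)$, material derivatives reduce to time derivatives, and
\[
2\mathsf Dn=n_1u_x+(n\cdot u_x)e,\qquad2\omega n=n_1u_x-(n\cdot u_x)e .
\]
The elastic force on the fluid is parallel to $e$. The $e$-component of the momentum equation therefore only determines the pressure. The other two components read $u_t=J_x$, with $J=\Pi\sigma e=Gu_x+Bn_t$ and
\begin{align*}
G&=\frac{\alpha_4+(\alpha_5-\alpha_2)n_1^2}2\,I+\Big(\alpha_1n_1^2+\frac{\alpha_3+\alpha_6}2\Big)\Pi n\otimes\Pi n,\\
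B\xi&=\Pi\big(\alpha_2n_1\xi+\alpha_3\xi_1n\big).
\end{align*}
The relations among the coefficients give
\[
{\bf g}=\gamma_1n_t+\alpha_2n_1u_x+\alpha_3(n\cdot u_x)e=\gamma_1n_t+B^Tu_x .
\]
Eliminating $u_x$, we find $\Pi_n{\bf g}=\Gamma n_t+FJ$, where $\Gamma=\Pi_n(\gamma_1I-B^TG^{-1}B)\Pi_n$.

To check \eqref{coef}, put $d=n\cdot\mathsf Dn$ and $\mu=\Pi_n\mathsf Dn$. Since $\mathsf D$ is traceless, $|\mathsf D|^2=\frac32d^2+2|\mu|^2+|\mathsf D_0|^2$, where $\mathsf D_0$ is the traceless part of $\mathsf D$ on $n^\perp$. Then
\begin{align*}
u_x\cdot Gu_x+2u_x\cdot Bn_t+\gamma_1|n_t|^2={}&\big(\alpha_1+\tfrac32\alpha_4+\alpha_5+\alpha_6\big)d^2+\alpha_4|\mathsf D_0|^2\\
&+(2\alpha_4+\alpha_5+\alpha_6)|\mu|^2+2\gamma_2{\bf N}\cdot\mu+\gamma_1|{\bf N}|^2 .
\end{align*}
By \eqref{leslie}, this form is positive definite in $(u_x,n_t)$ for $n_t\perp n$. Hence $G>0$, and the Schur complement $\Gamma$ is positive on $n^\perp$.

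Finally, writing $n=(n_1,n_2,n_3)$, we have
\[
2W=K_1n_{1x}^2+K_2(n_2n_{3x}-n_3n_{2x})^2+K_3n_1^2|n_x|^2,
\]
and $n_{1x}^2+(n_2n_{3x}-n_3n_{2x})^2=(1-n_1^2)|n_x|^2$. If $K_1=K_2$, then $2W=c^2|n_x|^2$ with
\[
c^2=K_1(1-n_1^2)+K_3n_1^2,
\]
and the director equation takes the form in \eqref{sys}. If $n_2=0$, the twist term and its first variation vanish, so $K_2$ plays no role. The class $n_2=u_2=0$ is preserved by the viscous system, by reflection symmetry and uniqueness. On this class the system is \eqref{planar}, with $g=G_{33}$ and $h=\alpha_3\cos^2\theta-\alpha_2\sin^2\theta$.

\end{document}
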